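# A variational method for the sedimentation velocity of colloids with arbitrary charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a variational method that gives the sedimentation velocity $U$ of a colloid in a 1:1 electrolyte without any expansion in its charge $Z$. The ions obey the nonlinear Poisson–Boltzmann and Nernst–Planck equations, and the solvent obeys the Stokes equations. For a sphere of radius $a$ with neutral velocity $U_0$ we prove that $0\le U_0/U-1\le 4.26\,(m_1+m_2)$ at every charge and every salt concentration. Here $m_s$ are the Stokes radii of the ions in units of the Bjerrum length. A bound independent of charge and salt also holds for cubic arrays. For thick double layers, $\kappa a\to0$, we derive a closed formula for $U_0/U-1$ whose relative error is $O(1/\ln(1/\kappa a))$, uniformly for $0<Z<\infty$. It shows that Booth's $Z^2$ law fails at about half the charge at which counterions condense. Beyond this point $U_0/U-1$ rises to a maximum of order $1/\ln(1/\kappa a)$ and then falls to a plateau of order $1/\ln^3(1/\kappa a)$.

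## I. Introduction

The friction of a charged colloid in an electrolyte is difficult to predict. The flow distorts the electrical double layer, and the distorted layer acts back on the flow. At high charge the problem is especially hard, because the counterion density varies by many orders of magnitude between the surface and the bulk.

One way out is to assume a weak charge. Booth [1] obtained the term of order $Z^2$ in $U/U_0$ for an isolated sphere, and Ohshima *et al.* [2] later refined his calculation. Cell models [3] and mode coupling theory [4] have been developed along these lines. Lizana and Grosberg [5] solved the problem for linear screening, and Khair [6] treated thick double layers at finite Péclet number and small potential. Analytical results for high potentials are available when the double layer is thin [2,7].

The other possibility is a numerical solution, as given for an isolated sphere in Refs. [2,8]. Horbach and Frenkel [9] introduced a lattice Boltzmann scheme and applied it to a cubic array. They found deviations from Booth's law above $Z\approx50$ and described them by polynomials of degree six up to $Z=130$. Capuani *et al.* [10] removed spurious fluxes from such schemes and studied spheres and disks. However, these methods treat one set of parameters at a time, and they must resolve a counterion layer that becomes ever thinner as $Z$ grows. To our knowledge, neither a bound valid for all charges nor an analytical expression for a highly charged sphere with a thick double layer has been given.

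We obtain both from a minimum principle for the dissipation. Such principles go back to Helmholtz and Onsager and are a standard tool for Stokes flow [11]. The quadratic form that we use also underlies the positivity of the electrokinetic Onsager tensor [12], and the equilibrium picture of condensation on a sphere is due to Ramanathan [13]. The new results are the bounds (9) and (10) and the formula (16).

Section II contains the equations of motion. In Sec. III we set up the variational method and prove the bounds. The formula for thick double layers is derived in Sec. IV. Its consequences for sedimentation are discussed in Sec. V, and Sec. VI concludes.

## II. The electrokinetic equations

Consider a rigid, impermeable particle with fixed charge in an electrolyte with valencies $z_1=-1$ and $z_2=+1$. In the frame of the particle, the steady state obeys

$$\nabla\cdot\vec J_s=0,\qquad \vec J_s=\rho_s\vec u-D_s(\nabla\rho_s+z_s\rho_s\nabla\hat\Phi),\tag{1}$$

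$$\eta\nabla^2\vec u-\nabla p=k_BT\sum_s z_s\rho_s\nabla\hat\Phi,\qquad \nabla\cdot\vec u=0,\tag{2}$$

together with $\nabla^2\hat\Phi=-4\pi l_B\sum_sz_s\rho_s$. Here $\rho_s$ and $D_s$ are the ionic densities and diffusivities, $\eta$ is the viscosity, $\hat\Phi$ is the potential in units of $k_BT/e$, and $l_B$ is the Bjerrum length. At rest we write $\hat\Phi=\psi$ and $\rho_s=n_s=\bar n e^{-z_s\psi}$, so that

$$\nabla^2\psi=\kappa^2\sinh\psi,\qquad\kappa^2=8\pi l_B\bar n .\tag{3}$$

We work to first order in the velocity but make no approximation in Eq. (3). The perturbed densities and potential then enter only through the changes $\mu_s$ of the electrochemical potentials $k_BT(\ln\rho_s+z_s\hat\Phi)$ [14]. With $\xi_s=k_BT/D_s$ and $\tilde p=p-k_BT\sum_s\rho_s+\bar n\sum_s\mu_s$ one has

$$\vec J_s=n_s\vec u+\vec b_s,\qquad \vec b_s=-\frac{n_s}{\xi_s}\nabla\mu_s,\qquad \eta\nabla^2\vec u-\nabla\tilde p=\sum_s(n_s-\bar n)\nabla\mu_s .\tag{4}$$

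On the solid, $\vec u$ and the normal component of $\vec b_s$ vanish. For an isolated particle, $\vec u\to\vec U$ and $\mu_s\to0$ at infinity. For an array, $\vec u$ and $\mu_s$ are periodic, the flow is driven by a uniform pressure gradient, and $\vec U$ is the cell average of $\vec u$.

Let $KU$ be the force along $\vec U$, and let $K_0$ be the value of $K$ without charge. At a given force $U/U_0=K_0/K$. We define

$$\delta=\frac{U_0}{U}-1,\qquad m_s=\frac{\xi_s}{6\pi\eta l_B},\qquad Q=\frac{Zl_B}{a}.\tag{5}$$

For a uniformly charged sphere we take $Z>0$, so that species 1 are the counterions. In the derivations lengths are measured in units of $a$, and $y=r-1$.

## III. The variational method for charged colloids

We multiply the momentum balance by $\vec u$ and the continuity equations by $\mu_s$, and integrate over the fluid. This gives $KU^2=\mathcal D$, where

$$\mathcal D=\eta\int|\nabla\vec u|^2dV+\sum_s\xi_s\int\frac{|\vec b_s|^2}{n_s}\,dV .\tag{6}$$

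Call a set of fields admissible if $\mathcal D$ is finite, $\nabla\cdot\vec u=0$, $\nabla\cdot(n_s\vec u+\vec b_s)=0$, and the boundary conditions on $\vec u$ and $\vec b_s$ hold. Suppose that admissible fields differ from the true ones by $\vec u_*$ and $\vec b_{s*}$. By Eq. (4), the part of $\mathcal D$ linear in these differences is

$$-2\sum_s\int\big[(n_s-\bar n)\vec u_*+\vec b_{s*}\big]\cdot\nabla\mu_s\,dV .$$

It vanishes, because each bracket is free of divergence and has no flux through the solid. Hence **$KU^2$ is the minimum of $\mathcal D$ over all admissible fields.** Omitting the ionic term shows that $K\ge K_0$.

For an isolated, uniformly charged sphere, symmetry requires $u_r=UF\cos\theta/r^2$ and $u_\theta=-UF'\sin\theta/2r$ with a function $F(r)$. The flux $4\pi l_Ba^2\vec J_s$ has the same form with $N_sF+B_s$ in place of $F$, where $N_s=\frac12\kappa^2e^{-z_s\psi}$. We put $F=F_0+W$, with the Stokes solution $F_0=y^2(1+1/2r)$.

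In units of $6\pi\eta aU^2$ the viscous term is $\frac19\int(F''-2F/r^2)^2dr$. Using $F_0''-2F_0/r^2=3/r$ and integrating by parts, we find

$$\delta=\min\int_1^\infty\!\Big\{\frac{W''^2+4[(W/r)']^2}{9}+\sum_s\frac{m_s}{3N_s}\Big[\frac{B_s^2}{r^2}+\frac{(B_s'+N_s'F)^2}{2}\Big]\Big\}dr ,\tag{7}$$

where $W(1)=W'(1)=B_s(1)=0$ and $W=O(r)$. Every trial function gives an upper bound.

For a lower bound, take decaying functions $\nu_s(r)$ and use

$$\frac{B_s^2}{r^2N_s}\ge2B_s\nu_s'-r^2N_s\nu_s'^2,\qquad \frac{(B_s'+N_s'F)^2}{2N_s}\ge2(B_s'+N_s'F)\nu_s-2N_s\nu_s^2 .$$

The terms with $B_s$ form a total derivative and drop out. Let $H$ be the decaying solution of $H''=\sum_sm_sN_s'\nu_s$. The terms with $W$ are at least $\int(\frac19W''^2+\frac23HW'')\,dr\ge-\int H^2dr$. Therefore

$$\delta\ge\int_1^\infty\!\Big\{\sum_s\frac{m_s}{3}\big[2N_s'F_0\nu_s-N_s(r^2\nu_s'^2+2\nu_s^2)\big]-H^2\Big\}dr .\tag{8}$$

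Our first result is that the friction saturates. **For any body contained in a ball of radius $a$, with any bounded charge distribution and at any salt concentration,**

$$K_0\le K\le6\pi\eta a\Big[1+(m_1+m_2)\min\Big\{4.26,\ \frac{\pi^2}{2\kappa a}\Big\}\Big].\tag{9}$$

**For a simple cubic array of spheres with lattice constant $L>2a$, at any charge and salt concentration,**

$$0\le\delta\le36\,(6+\sqrt3\,L/a)\,(m_1+m_2).\tag{10}$$

To prove these bounds we choose $\vec b_s=-(n_s-\bar n)\vec u$. This is admissible for every admissible $\vec u$, since then $\vec J_s=\bar n\vec u$. For both species $(n_s-\bar n)^2/n_s=2\bar n(\cosh\psi-1)$, so the ionic part of $\mathcal D$ becomes

$$\tfrac32\eta(m_1+m_2)\int P\,|\vec u|^2dV,\qquad P=\kappa^2(\cosh\psi-1).\tag{11}$$

For Eq. (9) we take the Stokes flow around the ball, with $\vec u=0$ inside it. The angular average of $r^2|\vec u|^2/U^2$ is $y^2\omega$, where $\omega=1+(r+1)^2/8r^4\le3/2$. Thus the coefficient of $m_1+m_2$ in Eq. (9) is at most $\int_1^\infty Py^2\omega\,dr$. By the maximum principle, $|\psi|$ is bounded by the radial solution of Eq. (3) whose value at $r=1$ is the maximum of $|\psi|$ there. It therefore suffices to consider positive radial solutions.

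For these we claim that

$$-\psi'\ge\alpha+\frac\beta r,\qquad\alpha=2\kappa\sinh\frac\psi2,\qquad\beta=4\tanh\frac\psi4 .\tag{12}$$

The right-hand side is a well-known approximate charge–potential relation [15]. Let $X=-\psi'-\alpha-\beta/r$, and let a dot denote $d/d\psi$. We have $\alpha\dot\alpha=\kappa^2\sinh\psi$ and $\dot\alpha\beta+\alpha\dot\beta=2\alpha$, so Eq. (3) gives

$$X'=\Big(\dot\alpha+\frac{\dot\beta-2}{r}\Big)X-\frac{\beta}{r^2}\tanh^2\frac\psi4 .$$

The coefficient of $X$ is at least $\kappa-2/r$. A negative $X$ would therefore grow in magnitude at least as $e^{\kappa r}/r^2$. This contradicts $X\to0$ and proves Eq. (12).

In terms of $w=1/\sinh^2(\psi/4)$, Eq. (12) is linear:

$$w'\ge2\kappa(1+w)+\frac{2w}{r},\qquad P=8\kappa^2\Big(\frac1w+\frac1{w^2}\Big).\tag{13}$$

Omitting $2w/r$ gives $w\ge e^{2\kappa y}-1$ and

$$P\le\frac{2\kappa^2}{\sinh^2\kappa y}\le\frac2{y^2}.\tag{14}$$

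This yields the constant $\pi^2/2\kappa a$. Keeping the term and using Jensen's inequality, we obtain instead

$$w\ge2\kappa r^2\int_1^r e^{2\kappa(r-r')}\frac{dr'}{r'^2}\ge2\kappa ry\,e^{2\kappa\tau},\qquad\tau=r-\frac{r\ln r}{y}.$$

Here $\tau(1)=0$ and $\tau'=y/r+(\ln r-y/r)/y^2\ge y/r+1/2r^2\ge y\omega/r$. It follows that

$$\int_1^\infty Py^2\omega\,dr\le\int_1^\infty\Big(4\kappa\tau'e^{-2\kappa\tau}+\frac{2\omega}{r^2}\Big)dr=4+\frac{31}{120}<4.26 ,$$

which completes the proof of Eq. (9).

For Eq. (10) we take the flow through the neutral array and use the comparison argument of Keller and Osserman [16]. Equation (3) implies $\nabla^2P\ge P^2$. A point of the unit cell at distance $y$ from the sphere is the center of a ball of fluid of radius $y$. Let $d$ be the distance from this point. The function $24y^2/(y^2-d^2)^2$ satisfies the opposite differential inequality and diverges on the boundary of the ball. Hence $P\le24/y^2$.

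Along each ray from the sphere to the cell boundary we have $r\le\sqrt3L/2$ and $r^2\le2+2y^2$. We use Hardy's inequality $\int|\vec u|^2y^{-2}dr\le4\int|\partial_r\vec u|^2dr$ and the Cauchy–Schwarz bound $|\vec u|^2\le\int|\partial_r\vec u|^2r^2dr$. They give

$$\int\frac{|\vec u|^2}{y^2}\,dV\le(6+\sqrt3L)\int|\nabla\vec u|^2dV .$$

Inserting this into Eq. (11) proves Eq. (10).

## IV. Thick double layer expansion

We now determine $\delta$ for an isolated, uniformly charged sphere with $\ell\equiv\ln(1/\kappa a)\gg1$. For $Q\ge3$, let $A\in(2,Q)$ and $x>0$ be the unique solution of

$$Q=A(1+2x),\qquad\frac{x}{1+x}=\frac{(\kappa a)^2e^A}{4A^2}.\tag{15}$$

For $Q<3$ put $A=Q$, $x=0$ and $\delta_1=0$. The quantity $A$ is the effective charge, and $2Ax$ is the charge of the counterion layer at the surface. Our main result is that, **for fixed $m_1,m_2$ and uniformly in $0<Q<\infty$,**

$$\boxed{\begin{gathered}\frac{U_0}{U}-1=(\delta_0+\delta_1+\delta_2)\,[1+O(1/\ell)],\qquad \delta_0=\frac{m_1+m_2}{12}\,\kappa a\,A^2,\\[4pt] \delta_1=\frac{3m_1}{A}\,\frac{\ln^2(1+x)}{x+3m_1[x-\ln(1+x)]},\qquad\delta_2=\frac{c_\infty m_1}{A^3}\,\frac{x}{1+x},\end{gathered}}\tag{16}$$

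where $c_\infty=84\zeta(4)-12\zeta(3)+24\zeta(2)=115.97$ and $\zeta$ is Riemann's function.

We prove this by constructing trial functions for which Eqs. (7) and (8) agree to the stated accuracy. The letter $C$ and all $O$ terms involve constants that depend only on $m_1$ and $m_2$.

*The equilibrium potential far from the sphere.* The enclosed charge $q=-r^2\psi'$ decreases from $q(1)=Q$, and so $\psi\le q/r$. Until the last step we *define*

$$A=q(4),\qquad\lambda=\frac{Q-A}{Q+A},\qquad x=\frac{\lambda}{1-\lambda}.$$

Equation (14) gives $\psi(4/3)\le2\ell+C$, whereas $\psi(4/3)\ge\int_{4/3}^4Ar^{-2}dr=A/2$. Thus $A\le4\ell+C$.

For $r\ge4$ the function $\chi=r\psi$ obeys $\chi''=(\kappa^2+V)\chi$, with

$$0\le V\le\kappa^2\psi^2e^\psi\le C\kappa A^2/r^2 .$$

The decay rate $k=-\chi'/\chi$ is positive, tends to $\kappa$, and satisfies $(k-\kappa)'=(k+\kappa)(k-\kappa)-V$. Therefore

$$0\le k-\kappa\le\int_r^\infty Ve^{-2\kappa(r'-r)}dr'\le C\kappa A^2\min\Big\{\frac1r,\frac1{\kappa r^2}\Big\}.$$

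We integrate this bound and use $q=\chi(1+rk)$. With $f(v)=(1+v)e^{-v}$, the result for $r\ge4$ is

$$\psi=\frac Are^{-\kappa r}[1+O(\kappa\ell^3)],\qquad q=Af(\kappa r)[1+O(\kappa\ell^3)].\tag{17}$$

We distinguish two cases. For *weak charge*, $Q\le\ell/2$, we have $\psi\le Q/r$ and

$$Q-A=\kappa^2\int_1^4r^2\sinh\psi\,dr=O(\kappa^{3/2}Q).$$

By the comparison principle, $A=\kappa^2\int_4^\infty r^2\sinh\psi\,dr$ increases with $Q$. For *strong charge*, $Q>\ell/2$, we therefore have $\ell/3\le A\le4\ell+C$.

*The equilibrium layer at strong charge.* Write $N=N_1$. For $r\le4$, Eq. (3) gives

$$q\,dq=r^4(1-e^{-2\psi})\,dN,\qquad -N'/N=q/r^2\ge A/16,$$

and $e^{-2\psi}=O(e^{-A/2})$. An integration by parts from $r$ to $4$ then yields $q^2-A^2=2r^4N[1+O(1/A)]$ for $r\le2$.

We introduce $t=A(1-1/r)$, which runs from $0$ to $A/2$ on $1\le r\le2$. Then

$$\frac{dq}{dt}=-\frac{q^2-A^2}{2A}[1+O(1/A)],\qquad\text{so}\qquad\frac{q-A}{q+A}=\lambda e^{-t[1+O(1/A)]}.$$

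Let $\simeq$ denote equality up to a factor $\exp O((1+t)/A)$, which is bounded on this interval. With $g(t)=\lambda/(e^t-\lambda)$ and $\gamma(t)=-g'=g(1+g)$, we obtain

$$q-A\simeq2Ag,\qquad N\simeq2A^2\gamma,\qquad-\frac{dN}{dt}=\frac{Nq}{A}\simeq-2A^2\gamma' .\tag{18}$$

Moreover $y\simeq t/A$, $dr\simeq dt/A$, $F_0\simeq3t^2/2A^2$ and $F_0''\simeq3$.

Integrating $-\psi'=q/r^2$ inwards from $r=4$, we find $\psi=A-1-2\ln(1-\lambda/e)+O(1/A)$ at $t=1$. Comparison with $N\simeq2A^2\gamma$ at this point gives

$$\kappa^2e^A=4A^2\lambda\,[1+O(1/A)].\tag{19}$$

For $r\ge2$ we have $q\le CA$ and $\psi\le A/r+C$. In particular $N$ and $N'$ are bounded there by $\lambda e^{-A/2}$ times a power of $A$. Such terms are much smaller than $\delta_2/A$ and will be dropped.

*The far field.* Let $v=\kappa r$ and $h(v)=(1-f)/v^2$. This function solves $-(v^2h')'+2h=f$, and

$$\int_0^\infty(v^2h'^2+2h^2)\,dv=\int_0^\infty fh\,dv=\int_0^\infty e^{-v}(2f-1)\,dv=\frac12 .\tag{20}$$

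Let $\vartheta(v)$ rise linearly from $0$ at $v=\kappa^{1/2}$ to $1$ at $v=2\kappa^{1/2}$ and equal $1$ beyond. For $r\ge R\equiv\kappa^{-1/2}$ we choose

$$B_s=\tfrac12z_s\kappa A\,\vartheta\,v^2h',\qquad\nu_s=z_sA\,\vartheta\,h .$$

All our trial flows have $|W|\le Cr$. By Eq. (17), $N_s=\kappa^2/2$ and $N_s'F=z_s\kappa^2Af/2$ in this region, up to relative errors $O(\ell\kappa^{1/2})$. The cutoff changes the integrals by a relative amount $O(\kappa^{1/2})$. Equation (20) shows that the ionic terms of both Eq. (7) and Eq. (8) receive $\delta_0[1+O(\ell\kappa^{1/2})]$.

The corresponding part of $H$ is bounded by $C\kappa^2A^2(1+|\ln v|)e^{-v}$. The integral of its square is $O(\kappa^2A^2\delta_0)$.

*The intermediate region.* For $r<R$ we set $B_s=\nu_s=0$, except for the counterions near a strongly charged sphere, which are treated below. Where $B_s=0$, the integrand in Eq. (7) is $\frac16m_sN_s(qF/r^2)^2\le CA^2N_s$. Close to a strongly charged surface this bound follows from $q\le C(A+1/y)$ and $|F|\le Cy$.

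The coions thus contribute $O(\kappa^{3/2}A^2)$. At strong charge the counterions in $2<r<R$ contribute $O(\kappa^{3/2}A^2+\kappa^2A^3e^{A/2})$, and the last term is negligible by Eq. (19).

At weak charge we take $W=0$, and the counterions in $1<r<R$ contribute $O(\ell\kappa^{3/2}A^2)$. Hence $\delta=\delta_0[1+O(\ell\kappa^{1/2})]$. For $3\le Q\le\ell/2$, the solution of Eq. (15) has $x=O(\kappa^{3/2})$, so that $\delta_1+\delta_2=O(\kappa^{1/2}\delta_0)$. This proves Eq. (16) for weak charge.

*Integrals over the layer.* On $1\le r\le2$ define

$$G(r)=\int_r^2[N(r')-N(2)]\,dr',\qquad S(r)=\int_r^2G''F_0\,dr' ,$$

so that $G''=-N'$ and $G(2)=G'(2)=0$. We use Eq. (18) together with $g(0)=x$, $\int_0^\infty g\,dt=\ln(1+x)$ and $g^2=\gamma-g$. This gives

$$\begin{aligned}G_0&\equiv G(1)=2Ax\,[1+O(1/A)],\\ M&\equiv\tfrac13\textstyle\int_1^2GF_0''\,dr=2\ln(1+x)\,[1+O(1/A)],\\ I&\equiv\textstyle\int_1^2G^2dr=4A[x-\ln(1+x)]+O(x).\end{aligned}\tag{21}$$

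Put $c=3M/(2G_0+3m_1I)$. Then $m_1cM=\delta_1[1+O(1/A)]$. We also have $c\le C/A$, $cM\le C/A$ and $\lambda\le CM$.

In the same way, the leading part of $S$ is $3\sigma$, where

$$\sigma(t)=-\int_t^\infty\gamma'(t')\,t'^2dt'=t^2\gamma+2tg+2\ln(1+g)\le(t^2+2t+2)\gamma .$$

Consequently

$$Y\equiv\int_1^2\frac{S^2}{N}dr=\frac{9}{2A^3}\big[\Gamma(\lambda)+O(\lambda/A)\big],\qquad\Gamma(\lambda)=\int_0^\infty\frac{\sigma^2}{\gamma}\,dt .\tag{22}$$

For $\lambda=1$, expanding $\sigma^2/\gamma$ gives six elementary integrals:

| Integrand | Integral |
|---|---|
| $t^4\gamma$ | $24\zeta(4)$ |
| $4t^3g$ | $24\zeta(4)$ |
| $4t^2\ln(1+g)$ | $8\zeta(4)$ |
| $4t^2e^{-t}$ | $8$ |
| $8t(1-e^{-t})\ln(1+g)$ | $8[\zeta(3)+\zeta(2)-2]$ |
| $4\ln^2(1+g)/\gamma$ | $8[\zeta(2)-2\zeta(3)+1]$ |

Their sum is $\Gamma(1)=2c_\infty/3$.

For general $\lambda$, the profile $\gamma$ is that for $\lambda=1$ evaluated at $t+t_0$, with $t_0=-\ln\lambda$. The function $\sigma$ differs from its shifted counterpart by at most $4t_0(t+t_0)\gamma$. Hence $\Gamma(\lambda)=\Gamma(1)+O(1-\lambda)$ for $\lambda\ge1/2$. The bound on $\sigma$ covers $\lambda<1/2$, so $\Gamma(\lambda)\le C\lambda$ in all cases.

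If $x>A$, then $1-\lambda<1/A$. If $x\le A$, then $\lambda/A^3=O(\delta_1/A)$. In either case

$$\tfrac13m_1Y=\delta_2+O(\varepsilon),\qquad\varepsilon\equiv(\delta_1+\delta_2)/A .$$

*The upper bound in the layer.* For $r\le2$ we choose

$$W''=-3m_1c\,G,\qquad B_1=2cG-\int_r^2G''F\,dr' ,\tag{23}$$

and $W''=0$ beyond. Then $|W|\le CcMy$. The choice is admissible, because $B_1(2)=0$ and

$$B_1(1)=2cG_0-\int_1^2GF''dr=2cG_0-3M+3m_1cI=0 .$$

We have $B_1'+N'F=2cG'$ and $G'^2/N\le-G'$. The terms $W''^2$ and $(B_1'+N'F)^2$ in Eq. (7) therefore give at most

$$m_1^2c^2I+\tfrac23m_1c^2G_0=m_1cM .$$

Since $|rW'-W|\le CcM$, the second viscous term is $O(c^2M^2)=O(\varepsilon)$.

For the remaining term, Eq. (18) gives

$$|B_1+S|\le Cc(1+M)A(t\gamma+g),\qquad\int_0^\infty\frac{(t\gamma+g)^2}{\gamma}\,dt\le C\lambda .$$

Thus $\int_1^2(B_1+S)^2N^{-1}dr\le Cc^2(1+M)^2\lambda/A=O(\delta_1/A^2)$. By the Cauchy–Schwarz inequality, the term $B_1^2/r^2$ contributes at most $\frac13m_1Y+O(\varepsilon)$. Together with the other regions, this is the upper bound required for Eq. (16).

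*The lower bound in the layer.* For $r\le2$ we choose

$$\nu_1=-c-\hat\nu,\qquad\hat\nu(r)=\int_1^r\frac SN\,dr' ,\tag{24}$$

and let $\nu_1$ go linearly to zero on $2\le r\le3$, where its contribution is negligible. The bound on $\sigma$ gives $0\le\hat\nu\le Ct(1+t)^2/A^3$. The integrals over $1\le r\le2$ are

$$\int2N'F_0\nu_1\,dr=6cM+2Y,\qquad\int Nr^2\nu_1'^2\,dr=Y+O(\lambda/A^4),$$

$$\int2N\nu_1^2\,dr=2c^2G_0+O(cM/A^2+\lambda/A^5).$$

The first of these is exact and follows by partial integration.

The part of $H$ generated by the layer is $m_1cG+\hat H$, where

$$0\le\hat H\le\frac{C}{A^2}\int_t^\infty(-\gamma')\,t'^2(1+t')^2dt' .$$

So $\int\hat H^2dr=O(\lambda^2/A^5)$, and the square of this part of $H$ integrates to $m_1^2c^2I+O(\varepsilon)$. Its cross term with the far-field part is $O(\kappa A)(\delta_0+\delta_1+\delta_2)$. The layer therefore adds to Eq. (8) the amount

$$\frac{m_1}{3}(6cM-2c^2G_0+Y)-m_1^2c^2I+O(\varepsilon)=m_1cM+\frac{m_1Y}{3}+O(\varepsilon).$$

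This matches the upper bound.

*The effective charge.* It remains to replace $A=q(4)$ by the solution of Eq. (15). At fixed $Q$ that solution satisfies

$$(A-2\ln A)-\ln\frac{Q-A}{Q+A}=\ln\frac4{\kappa^2},$$

and by Eq. (19) $q(4)$ satisfies the same equation up to $O(1/A)$. Both terms on the left increase for $A>2$, and the first has slope at least $1/2$ for $A\ge4$. The two values of $A$, and the two values of $\ln\lambda$, thus differ by $O(1/A)$.

The same holds for $\ln x$, because $x=\lambda(Q+A)/2A$. The logarithmic derivatives of $\delta_0$, $\delta_1$ and $\delta_2$ with respect to $\ln A$ and $\ln x$ are bounded. Since $A\ge\ell/3$, Eq. (16) follows.

## V. The sedimentation velocity

We first discuss the bounds. For sodium chloride in water, $m_1+m_2\approx0.43$, and Eq. (9) gives $U/U_0>0.35$ for every sphere. The constant is not optimal, but it depends on neither the charge, the radius nor the salt concentration. Equation (10) establishes saturation for the array simulated in Ref. [9], at every volume fraction below contact.

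Now consider Eq. (16) as $Q$ increases at fixed small $\kappa a$. There are four regimes.

At weak charge $A\approx Q$, and only $\delta_0$ matters. This is Booth's law for thick double layers. For equal diffusivities it agrees with the small-$\kappa a$ limit given in Ref. [5].

While $x$ is small, $\delta_1\approx3m_1(\kappa a)^2e^Q/4Q^3$ grows exponentially with the charge. It overtakes $\delta_0$ at $Q=\ell+5\ln\ell+O(1)$, whereas condensation sets in only at $Q\approx2\ell$. Booth's law thus fails when the layer still compensates only a fraction $O(\kappa a\,\ell^3)$ of the charge, long before the effective charge departs from the bare one.

Once $x$ is of order one, $A=2\ell+O(\ln\ell)$, and the friction passes through a maximum:

$$\max_Z\delta\sim\frac1{2\ell}\,\max_{x>0}\frac{3m_1\ln^2(1+x)}{x+3m_1[x-\ln(1+x)]}.\tag{25}$$

For sodium counterions, $m_1\approx0.26$, the maximum over $x$ is about $0.35$ and lies near $x=2.6$. Inserting the effective charge into Booth's formula would give only $\delta_0$, which is too small by a factor of order $1/(\kappa a\,\ell^3)$.

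The maximum has a simple origin. The shear flow drags the condensed ions along the surface, and a gradient of $\mu_1$ must drive them back. The dissipation is the square of the convected flux divided by the conductance of the layer. The flux grows as $\ln(1+x)$, while the conductance grows as $x$. This mechanism, including the factor $1+3m_1$ in the conductance at large $x$, is familiar from thin double layers [2,7]. Here it operates inside a thick double layer, on the length scale $a/A$.

Finally, for $Z\to\infty$ the return flow costs nothing, and only the motion of ions across the layer remains. Every limiting value of $\delta$ equals

$$\frac{c_\infty m_1}{A_\infty^3}[1+O(1/\ell)]\sim\frac{14.5\,m_1}{\ell^3},\qquad(\kappa a)^2e^{A_\infty}=4A_\infty^2 .\tag{26}$$

At sufficiently low salt, $U$ is therefore not monotonic in $Z$. A very highly charged sphere sediments faster than one with a charge a few times the condensation threshold.

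The connection to a dilute array of volume fraction $\varphi$ follows from the usual far-field matching, which we give as an asymptotic argument and not as a proof. Fix $\kappa a$ and $Z$. Outside the double layer, a sphere acts as a point force plus fields of dipolar order. Up to $O(\varphi)$, its periodic images produce only Hasimoto's uniform backflow [17], which depends on the force but not on the charge. Hence $6\pi\eta a/K=(1+\delta)^{-1}-1.7601\varphi^{1/3}+O(\varphi)$, or

$$1-\frac U{U_0}=\frac{\delta}{(1+\delta)(1-1.7601\,\varphi^{1/3})}+O(\varphi),\tag{27}$$

where $\delta$ refers to the isolated sphere. The slope of $U/U_0$ against $\varphi^{1/3}$ is negative. The linear fit of Ref. [9] has a positive slope, which indicates that it does not describe the final approach to infinite dilution.

## VI. Conclusions

We have formulated the friction of a charged colloid as a minimum problem and used it to treat arbitrary charge analytically. The friction of an isolated body, and of a cubic array, is bounded independently of charge and salt concentration. For a sphere with a thick double layer, Eq. (16) gives the sedimentation velocity over the whole range of charges with a controlled relative error. It replaces a low-order expansion in $Z$ by a closed expression that contains Booth's law, its breakdown, a maximum of the friction and the limit of infinite charge.

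These results hold within the mean-field equations for a 1:1 electrolyte and to first order in the velocity. Finite ion size and ionic correlations will modify the limit $Z\to\infty$ in a real system. The error in Eq. (16) decreases only logarithmically and we have not determined its constant, so the formula should not be expected to be accurate near $\kappa a\approx1$. There the bounds (7)–(10) remain valid. In particular, Eqs. (7) and (8) enclose the exact friction by one-dimensional integrals over the equilibrium profile, and can serve as benchmarks for lattice schemes at high charge.

## References

[1] F. Booth, J. Chem. Phys. **22**, 1956 (1954).

[2] H. Ohshima, T. W. Healy, L. R. White, and R. W. O'Brien, J. Chem. Soc., Faraday Trans. 2 **80**, 1299 (1984).

[3] H. J. Keh and J. M. Ding, J. Colloid Interface Sci. **227**, 540 (2000).

[4] M. Kollmann and G. Nägele, Europhys. Lett. **52**, 474 (2000).

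[5] L. Lizana and A. Y. Grosberg, arXiv:1305.4060 (2013).

[6] A. S. Khair, Langmuir **34**, 876 (2018).

[7] S. S. Dukhin and B. V. Derjaguin, in *Surface and Colloid Science*, Vol. 7, edited by E. Matijević (Wiley, New York, 1974).

[8] D. Stigter, J. Phys. Chem. **84**, 2758 (1980).

[9] J. Horbach and D. Frenkel, Phys. Rev. E **64**, 061507 (2001).

[10] F. Capuani, I. Pagonabarraga, and D. Frenkel, J. Chem. Phys. **121**, 973 (2004); **124**, 124903 (2006).

[11] L. Onsager, Phys. Rev. **37**, 405 (1931); R. Hill and G. Power, Q. J. Mech. Appl. Math. **9**, 313 (1956).

[12] G. Allaire, A. Mikelić, and A. Piatnitski, J. Math. Phys. **51**, 123103 (2010).

[13] G. V. Ramanathan, J. Chem. Phys. **88**, 3887 (1988).

[14] R. W. O'Brien and L. R. White, J. Chem. Soc., Faraday Trans. 2 **74**, 1607 (1978).

[15] H. Ohshima, T. W. Healy, and L. R. White, J. Colloid Interface Sci. **90**, 17 (1982).

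[16] J. B. Keller, Commun. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).

[17] H. Hasimoto, J. Fluid Mech. **5**, 317 (1959).
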